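\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\usepackage[linktocpage]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\DD}{\mathbb D}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cone}{\mathcal C}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diag}{diag}

\title{Constant differentials on the unit disk and the sharp curvature bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A cyclic or subcyclic Higgs bundle in the Hitchin section over the unit disk defines a minimal surface in $SL(r,\mathbb R)/SO(r)$. Dai and Li showed that its curvature has a negative upper bound exactly when the defining differential $q$ is bounded. We prove the optimal form of this bound in every rank. The curvature at a point is controlled by the hyperbolic norm of $q$ at that point alone, with no boundedness assumption, and constant differentials are extremal. We also determine the exact order of decay of the best constant. The main ingredient is that the complete solution of the Toda system varies plurisubharmonically with the differential.
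\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a theorem of Wan \cite{Wan}, a harmonic diffeomorphism of the hyperbolic disk is quasi-conformal precisely when its Hopf differential is bounded. Benoist and Hulin \cite{BH} found the counterpart for cubic differentials: a complete hyperbolic affine sphere which is conformal to the disk has uniformly negative curvature precisely when its Pick differential is bounded. These are the cases $r=2,3$ of a statement about the Toda system in rank $r$.

Let $q$ be a holomorphic $d$-differential on the unit disk $\DD$. We consider two Higgs bundles of rank $r$ in the Hitchin section:
\begin{itemize}
\item the \emph{cyclic} Higgs bundle $s(0,\dots,0,q)$, where $d=r\geq 3$;
\item the \emph{subcyclic} Higgs bundle $s(0,\dots,0,q,0)$, where $d=r-1\geq 3$.
\end{itemize}
By work of Li--Mochizuki and of Sagman (Theorem \ref{complete}), each has a unique complete solution to its Toda system. This solution gives a conformal minimal immersion $F:\DD\to N=SL(r,\RR)/SO(r)$. Write $g_F$ for the induced metric, $K_F$ for its curvature, and $K^N_\sigma$ for the sectional curvature of $N$ along the tangent plane. We normalize the hyperbolic metric as $g_\DD=(1-|z|^2)^{-2}|dz|^2$, of curvature $-4$. The pointwise norm of $q$ for $g_\DD$ is denoted by $|q|$ and its supremum by $\|q\|$.

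Dai and Li \cite[Theorem 1.1]{DL} proved that four conditions are equivalent: (i) $\|q\|<\infty$; (ii) $g_F$ is biLipschitz to $g_\DD$; (iii) $\sup K_\sigma^N<0$; (iv) $\sup K_F<0$. The equivalence of (i) and (ii) is due to Li--Mochizuki \cite{LM}. On closed surfaces, curvature estimates had been obtained in \cite{DL1,DL2}, and Sagman--To\v si\'c \cite{ST} later proved negativity for other split groups. Miyatake \cite{Miy} gave further criteria for boundedness in terms of entropy and free energy. Bronstein--Davalo--Li \cite{BDL} proved an equivalence of the same kind for other families of cyclic Higgs bundles.

In \cite{DL} the negative upper bound comes from a weak Harnack inequality on large balls, so it uses a global bound on $q$, and its size is not determined. It is natural to ask for the best constant. We find it, and it turns out that no global bound is needed. For $M\geq0$, let $F_M$ be the immersion associated with the constant differential $M\,dz^d$. Its Toda system is a system of ordinary differential equations in $|z|$. Define $\delta(M)>0$ and $e(M)>0$ by
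\[
K_{F_M}(0)=-\delta(M),\qquad g_{F_M}(0)=e(M)\,g_\DD(0).
\]
Our main result is the following Schwarz lemma.

\begin{thm}[Theorem \ref{main}]\label{intro:main}
Let $q$ be any holomorphic $d$-differential on $\DD$, bounded or not. In both the cyclic and the subcyclic case, at every point of $\DD$,
\[
K_F\leq K_\sigma^N\leq-\delta(|q|),\qquad g_F\geq e(|q|)\,g_\DD .
\]
All three inequalities are equalities at $p$ if $q$ is constant in a disk coordinate centered at $p$. Conversely, if $q(p)\neq0$ and the second or the third inequality is an equality at $p$, then $q$ is of this form.
\end{thm}

The next theorem describes the function $\delta$ and makes the theorem of Dai and Li quantitative in both directions. Put
\begin{equation}\label{mu}
\mu=2\sin\frac{\pi}{d}\quad\text{(cyclic case)},\qquad
\mu=2^{1/d}\min\Big\{1,\,2\sin\frac{\pi}{d}\Big\}\quad\text{(subcyclic case)}.
\end{equation}
The metric of $N$ is normalized as in Section \ref{sec:toda}.

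\begin{thm}[Theorems \ref{decay} and \ref{converse}]\label{intro:decay}
The function $\delta$ is continuous and strictly decreasing, and $\delta(0)=6/(r^2(r^2-1))$. Hence $-\delta(M)$ is the best upper bound for $K_\sigma^N$, and also for $K_F$, among all $q$ with $\|q\|\leq M$. Moreover there are constants $c,C>0$, depending only on $r$, such that:
\begin{enumerate}
\item for $M\geq1$,
\[
c\,M^{1/d}e^{-4\mu M^{1/d}}\leq\delta(M)\leq C\,M^{1/d}e^{-4\mu M^{1/d}};
\]
\item for every $q$ with $1\leq\|q\|<\infty$,
\[
\delta(\|q\|)\leq\inf_\DD|K_\sigma^N|\leq\inf_\DD|K_F|\leq Ce^{-c\|q\|^{1/d}}.
\]
\end{enumerate}
\end{thm}

\begin{rem}
Theorem \ref{intro:main} passes to every hyperbolic Riemann surface, and $\delta$ cannot be replaced by a larger continuous function even if one allows only closed surfaces. See Corollary \ref{surfaces}.
\end{rem}

The proof starts from a positivity property of harmonic metrics in families. Let $\mathcal K$ be the canonical bundle of $\DD$.

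\begin{thm}[part of Theorem \ref{psh}]\label{intro:psh}
Let $q_t$, $t\in T$, be a holomorphic family of $d$-differentials on $\DD$. For $i\leq r/2$, the complete harmonic metrics give the summand $\mathcal K^{(r+1-2i)/2}$ semipositive curvature over the total space $\DD\times T$. The function $\log(g_{F_t}/|dz|^2)$ is plurisubharmonic on $\DD\times T$.
\end{thm}

To prove Theorem \ref{intro:psh} we adapt to the Toda system the computation of Schumacher \cite{Sch} for families of K\"ahler--Einstein metrics; see Choi \cite{Choi} for non-compact fibers. We then apply it to the family $Q(tz)\,dz^d$, which joins $q=Q(z)\,dz^d$ to a constant differential. The idea of getting a sharp estimate from positivity along such a family is familiar from Berndtsson--Lempert \cite{BL}. This compares the two harmonic metrics. In higher rank the curvature is not a monotone function of the metric, so a second step is needed. It is an algebraic inequality, Proposition \ref{algebra}, which rests on a convexity property of the radial solution.

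\begin{rem}
Dai and Li also ask whether their equivalence holds on the whole Hitchin section. This question, which they relate to the negative curvature conjecture of \cite{DL1}, is not settled here. Our arguments use that the harmonic metric is diagonal.
\end{rem}

\subsection*{Organization of this paper}
Section \ref{sec:tools} contains four elementary lemmas. Section \ref{sec:pre} sets up the two Toda systems in a common notation. Plurisubharmonicity is proved in Section \ref{sec:psh}, the main theorem in Section \ref{sec:main}, and Theorem \ref{intro:decay} in Section \ref{sec:large}. Section \ref{sec:affine} gives the application to affine spheres.

\section{Main tools}\label{sec:tools}

The first lemma is a form of Acz\'el's reversed Cauchy--Schwarz inequality.

\begin{lem}\label{aczel}
Let $b_0,\dots,b_n$ be real numbers, exactly one of which is positive, with $E=\sum b_j>0$. Then $\sum b_j|x_j|^2\leq|\sum b_jx_j|^2/E$ for all $x_j\in\CC$.
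\end{lem}
\begin{proof}
The difference of the two sides does not change if we add the same constant to all $x_j$. So we may assume $x_i=0$, where $b_i>0$. Then the left side is nonpositive.
\end{proof}

For a $(1,0)$-vector $X$, let $H_X\varphi=\partial\bar\partial\varphi(X,\bar X)$ denote the complex Hessian. The next identity is the one-dimensional case of the computation in \cite{Sch}.

\begin{lem}\label{schumacher}
Let $\varphi(z,t)$ be a smooth real function on an open set of $\CC^2$ with $E=\varphi_{z\bar z}>0$. Put $\zeta=-\varphi_{t\bar z}/E$, $X=\partial_t+\zeta\partial_z$ and
\[
\gamma=\min_{a\in\CC}H_{\partial_t+a\partial_z}\varphi=H_X\varphi=\varphi_{t\bar t}-|\varphi_{t\bar z}|^2/E .
\]
Then $\gamma_{z\bar z}=E\,(H_X\log E-|\zeta_{\bar z}|^2)$.
\end{lem}
\begin{proof}
The statement is invariant under the changes of coordinates $(z,t)\mapsto(z+at,t)$. So we may assume $\varphi_{t\bar z}=0$ at the point in question. There $X=\partial_t$, $\zeta_{\bar z}=-\varphi_{t\bar z\bar z}/E$, and $\gamma_{z\bar z}=E_{t\bar t}-(|E_t|^2+|\varphi_{t\bar z\bar z}|^2)/E$.
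\end{proof}

The third lemma passes from an inequality between logarithms to a linear one.

\begin{lem}\label{loggap}
Let $\nu_j\leq p_j$ be real numbers with $p_j\geq0$ and $A=\sum p_j>0$. Let $Y>0$ and $0\leq y_j\leq Y$. If $\sum\nu_j\log(1+y_j)\geq0$, then $\sum\nu_jy_j>-AY^2/8$.
\end{lem}
\begin{proof}
Let $k=Y/\log(1+Y)$, so that $1<k<1+Y/2$. The function $\chi(y)=k\log(1+y)-y$ is concave and vanishes at $0$ and $Y$. On $[0,Y]$ we therefore have
\[
0\leq\chi\leq k\log k-k+1\leq(k-1)^2/2<Y^2/8 .
\]
Hence $\sum\nu_jy_j\geq-\sum\nu_j\chi(y_j)\geq-\sum p_j\chi(y_j)>-AY^2/8$.
\end{proof}

The last lemma compares a radial function with the Bessel function $I_0$. Recall that $I_0(x)\sim e^x/\sqrt{2\pi x}$ as $x\to\infty$.

\begin{lem}\label{bessel}
Let $\mu>0$, and let $y>0$ be a smooth radial subharmonic function on $\{|w|\leq R\}$. Regard $y$ and $\varepsilon=y_{w\bar w}/y-\mu^2$ as functions of $x=|w|$. Then, with $C=C(\mu)$,
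\[
-C\int_0^R\varepsilon_-\,dx\leq\log\frac{y(R)}{y(0)I_0(2\mu R)}\leq C\int_0^R\varepsilon_+\,dx .
\]
\end{lem}
\begin{proof}
Put $I(x)=I_0(2\mu x)$ and $h=(\log(y/I))'$. Then $h(0)=0$ and
\[
h'+\big(y'/y+I'/I+1/x\big)h=4\varepsilon .
\]
Since $y'\geq0$, the coefficient of $h$ is at least some $c(\mu)>0$. Thus $(h_\pm)'+ch_\pm\leq4\varepsilon_\pm$ almost everywhere, and $c\int h_\pm\leq4\int\varepsilon_\pm$.
\end{proof}

\section{Preliminaries on Higgs bundles}\label{sec:pre}

\subsection{Toda system}\label{sec:toda}
We refer to \cite[Section 3]{DL} for background. Write $q=Q(z)\,dz^d$ and
\[
\rho=(1-|z|^2)^{-2},\qquad\tau=\tfrac12\log\rho,\qquad\triangle=\rho^{-1}\partial_z\partial_{\bar z}.
\]
Then $\triangle\tau=1$ and $|q|^2=|Q|^2\rho^{-d}$. The Higgs bundle is $\bigoplus_{i=1}^r\mathcal K^{(r+1-2i)/2}$ with Higgs field $\Phi\,dz$, where $\Phi$ has entries $1$ just below the diagonal. Its only other nonzero entries equal $Q$. They are in position $(1,r)$ in the cyclic case, and in positions $(1,r-1)$ and $(2,r)$ in the subcyclic case. Let $n=[r/2]$. In the frame given by the powers of $dz$, a real diagonal metric has the form
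\[
\diag(e^{-v_1},\dots,e^{-v_n},(1),e^{v_n},\dots,e^{v_1}),\qquad v:\DD\to\RR^n,
\]
where the middle entry occurs only for odd $r$.

Let $\mathbf e_1,\dots,\mathbf e_n$ be the standard basis of Euclidean $\RR^n$. Inequalities between vectors are meant componentwise. Define vectors $\alpha_0,\dots,\alpha_n$ and weights $c_0,\dots,c_n$ by
\begin{align*}
(\alpha_j,c_j)&=(\mathbf e_j-\mathbf e_{j+1},1)\quad\text{for }1\leq j<n,\\
(\alpha_n,c_n)&=(2\mathbf e_n,\tfrac12)\text{ for $r$ even},\quad(\mathbf e_n,1)\text{ for $r$ odd},\\
(\alpha_0,c_0)&=(-2\mathbf e_1,\tfrac12)\text{ (cyclic)},\quad(-\mathbf e_1-\mathbf e_2,1)\text{ (subcyclic)}.
\end{align*}
We write $\alpha_j(v)=\ip{\alpha_j}{v}$. Put $m_j=2c_j$, except that $m_0=m_1=1$ in the subcyclic case. Any $n$ of the $\alpha_j$ form a basis, and
\begin{equation}\label{marks}
\sum m_j\alpha_j=0,\qquad\sum m_j=d,\qquad\ip{\alpha_j}{\alpha_k}\leq0\quad(j\neq k).
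\end{equation}
For $f=(f_0,\dots,f_n)\in\RR^{n+1}$ define a number, a vector and a symmetric matrix by
\[
S(f)=\sum c_jf_j,\qquad D(f)=\sum c_jf_j\alpha_j,\qquad L(f)V=\sum c_jf_j\alpha_j(V)\alpha_j .
\]
We omit $f$ when it is clear. Explicitly, $D_i=f_i-f_{i-1}$, except that $D_2=f_2-f_1-f_0$ in the subcyclic case. The Hitchin equation is the Toda system
\begin{equation}\label{toda}
\triangle v=D(f),\qquad\rho f_0=|Q|^2e^{\alpha_0(v)},\qquad\rho f_j=e^{\alpha_j(v)}\quad(1\leq j\leq n).
\end{equation}
The functions $f_j$ are the squared norms of the entries of the Higgs field. They do not depend on the choice of disk coordinate, and $\prod f_j^{m_j}=|q|^2$. A solution is \emph{complete} if the metrics $f_jg_\DD$, $1\leq j\leq n$, are complete.

\begin{thm}[Li--Mochizuki \cite{LM} in the cyclic case, Sagman in the subcyclic case; see {\cite[Section 3.2]{DL}}]\label{complete}
For every holomorphic $d$-differential on $\DD$, the system \eqref{toda} has a unique complete solution. It satisfies $D_i>0$ for $1\leq i\leq n$.
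\end{thm}

From now on $v$ is the complete solution. We have $|\Phi|^2=2\rho S$ and $|[\Phi,\Phi^*]|^2=2\rho^2|D|^2$. Scale the metric of $N$ so that $g_F=4r|\Phi|^2|dz|^2$. Then $K_\sigma^N=-|[\Phi,\Phi^*]|^2/(2r|\Phi|^4)$, as in \cite{DL1,DL}, so
\begin{equation}\label{geometry}
g_F=8rS\,g_\DD,\qquad K_\sigma^N=-\frac{|D|^2}{4rS^2},\qquad K_F=-\frac{\triangle\log(\rho S)}{4rS}.
\end{equation}
Away from the zeros of $Q$, put $x_j=X\log(\rho f_j)$ for a $(1,0)$-vector $X$. Then
\begin{equation}\label{hessf}
H_X(\rho f_j)=\rho f_j\big(\alpha_j(H_Xv)+|x_j|^2\big),
\end{equation}
and the Cauchy--Schwarz inequality gives
\begin{equation}\label{gauss}
H_X\log(\rho S)\geq\ip{D}{H_Xv}/S,
\end{equation}
with equality where all $x_j$ coincide. For $X=\partial_z$ this says that $K_F\leq K_\sigma^N$.

Let $\omega_i=r+1-2i$ for $1\leq i\leq n$, and $\ell_j=j(r-j)$ for $0\leq j\leq n$. Then $\alpha_j(\omega)=2$ for $j\geq1$ and $\alpha_0(\omega)=2-2d$. It follows that
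\begin{gather}
\ip{\omega}{D(f)}=2S(f)-2dc_0f_0,\qquad L(f)\omega=2D(f)-2dc_0f_0\alpha_0,\label{omega}\\
D(\ell)=\omega,\qquad|\omega|^2=2S(\ell)=r(r^2-1)/6.\label{fuchsian}
\end{gather}
For $q=0$ the complete solution $v^0$ is $\tau\omega$ plus a constant vector, and $f\equiv\ell$. This gives $\delta(0)=1/(r|\omega|^2)=6/(r^2(r^2-1))$.

\subsection{Dependence on the differential}
Let $B(p)$ be the set $\{|z|\leq1/2\}$ in a disk coordinate centered at $p$. Estimates like those of the next lemma are in \cite{LM,DL}; we include the short proof.

\begin{lem}\label{apriori}
We have $f_j\geq1$ for $j\geq1$, and $S(p)\leq C(r)(1+\sup_{B(p)}|q|^{2/d})$. If $q_k\to q$ locally uniformly, the complete solutions converge in $C^\infty_{\rm loc}$.
\end{lem}
\begin{proof}
For $j\geq1$ the complete metric $f_jg_\DD$ has curvature $-2\alpha_j(D)/f_j\geq-2c_j|\alpha_j|^2\geq-4$. By Yau's Schwarz lemma \cite{Yau}, a complete conformal metric of curvature at least $-4$ dominates $g_\DD$. So $f_j\geq1$.

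Since $D>0$, the smallest $f_j$ is $f_0$, so $f_0\leq|q|^{2/d}$. Consider a maximum point of $(\frac14-|z|^2)^2\rho S$ on $B(p)$. If $S\leq2df_0$ there, the upper bound follows. Otherwise $|\omega||D|\geq S$ by \eqref{omega}, and \eqref{gauss} gives
\[
\rho S/|\omega|^2\leq(\log\rho S)_{z\bar z}\leq\tfrac12(\tfrac14-|z|^2)^{-2}
\]
at that point. The upper bound follows again.

These bounds control $v$ locally. By elliptic estimates the solutions for $q_k$ subconverge in $C^\infty_{\rm loc}$. Every limit has $f_j\geq1$ for $j\geq1$, so it is the complete solution for $q$.
\end{proof}

Call $q$ \emph{tame} if $Q$ is holomorphic near $\overline\DD$. Call a family $q_t$, $t\in T\subset\CC$, tame if $Q(z,t)$ is holomorphic near $\overline\DD\times T$. Let $\mathcal X^k$ be the Banach space of $\RR^n$-valued functions whose $C^{k,1/2}$-norms on $B(p)$, measured with $g_\DD$, are bounded and tend to zero as $p\to\partial\DD$.

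\begin{lem}\label{smooth}
If $q$ is tame, then $\psi=v-v^0$ lies in $\mathcal X^k$ for all $k$. For a tame family, $t\mapsto\psi\in\mathcal X^k$ is smooth.
\end{lem}
\begin{proof}
The function $\psi$ does not depend on the disk coordinate, since $f_j=\ell_je^{\alpha_j(\psi)}$ for $j\geq1$. The pullbacks of $q$ by a divergent sequence of automorphisms of $\DD$ tend to zero locally uniformly. So Lemma \ref{apriori} gives the first claim.

The equation $\triangle\psi+\omega=D(f)$ involves $q$ only through $|q|^2$, and it depends smoothly on $(\psi,t)\in\mathcal X^{k+2}\times T$. Its linearization is $\triangle-L$, and $L$ is uniformly positive definite because $f_j\geq1$ for $j\geq1$. A solution of $(\triangle-L)u=g$ therefore satisfies $\triangle|u|\geq c|u|-|g|$ weakly. By exhaustion, the maximum principle and Schauder estimates, each $g\in\mathcal X^k$ has a bounded solution $u$. Bounded solutions of the homogeneous equation vanish by the Omori--Yau maximum principle. This gives uniqueness, and, applied to limits along divergent sequences of automorphisms, it gives $u\in\mathcal X^{k+2}$. So the implicit function theorem applies. The solutions it produces have bounded $\psi$, so they are the complete ones.
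\end{proof}

\subsection{A cone adapted to the system}
Put $i_0=1$ and $a_i=2i-1$ in the cyclic case, and $i_0=2$ and $a_i=2i-2$ in the subcyclic case. Define a basis of linear forms on $\RR^n$ by
\[
\Lambda_i(V)=\frac{V_i}{a_i}-\frac{V_{i+1}}{a_{i+1}}\quad(i_0\leq i<n),\qquad\Lambda_i(V)=V_i\quad(i=n\text{ or }i<i_0),
\]
and let $\cone=\{V:\Lambda_i(V)\geq0\text{ for }1\leq i\leq n\}$. Directly from the definitions,
\begin{equation}\label{signs}
\Lambda_i(\omega)>0,\qquad\Lambda_i(\alpha_i)>0,\qquad\Lambda_i(\alpha_j)\leq0\quad(0\leq j\leq n,\ j\neq i).
\end{equation}

\begin{lem}\label{conelemma}
\begin{enumerate}
\item If $V\in\cone$, then $V\geq0$ and $\alpha_j(V)\geq\alpha_0(V)$ for all $j$.
\item If $f\geq0$ and $D\geq0$, then $L$ has nonpositive off-diagonal entries, and $L\omega-2D\in\cone$.
\item Let $f\geq0$ and $D\in\cone$, and write $\Lambda_i\circ L=\sum_kb_{ik}\Lambda_k$. Then $b_{ik}\leq0$ for $k\neq i$.
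\end{enumerate}
\end{lem}
\begin{proof}
(1) The numbers $h_i=V_i/a_i$, $i\geq i_0$, are nonnegative and nonincreasing. So $V\geq0$, and for $j\geq i_0$,
\begin{equation}\label{alphalower}
\alpha_j(V)\geq-2h_j\geq-2h_{i_0}\geq\alpha_0(V).
\end{equation}
In the subcyclic case we also have $\alpha_1(V)-\alpha_0(V)=2V_1\geq0$.

(2) The matrix $L$ is tridiagonal with $L_{i,i+1}=-f_i$, except that $L_{12}=-D_1$ in the subcyclic case. The second claim follows from \eqref{omega}, since $-\alpha_0\in\cone$.

(3) We must show that $\Lambda_i(LV)\leq0$ whenever $V\in\cone$ and $\Lambda_i(V)=0$. If $\Lambda_i$ is a coordinate, this follows from (1) and (2). Otherwise $i_0\leq i<n$, and we put $h=h_i=h_{i+1}\geq0$. We have
\[
\Lambda_i(LV)+2h\Lambda_i(D)=\sum_jc_jf_j\Lambda_i(\alpha_j)\big(\alpha_j(V)+2h\big),
\]
and it suffices to see that this sum is nonpositive. The term $j=i$ vanishes, as $\alpha_i(V)=-2h$. The term $j=i+1$ is nonpositive by \eqref{signs} and \eqref{alphalower}. If $i>i_0$, the only other term is $j=i-1$, and $\alpha_{i-1}(V)\geq(a_{i-1}-a_i)h=-2h$. If $i=i_0=1$, the only other term is $j=0$, and $\alpha_0(V)=-2h$. If $i=i_0=2$, then $V_2=2h$, and the terms $j=0,1$ add up to $-\frac12D_1V_1\leq0$.
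\end{proof}

\section{Families of differentials and plurisubharmonicity}\label{sec:psh}

Consider a tame family. Put $\varphi_i=\Lambda_i(v)$ and
\[
E_i=(\varphi_i)_{z\bar z}=\rho\Lambda_i(D)=\sum_jc_j\Lambda_i(\alpha_j)\rho f_j .
\]
By \eqref{signs}, exactly one term of this sum is positive. Wherever $E_i>0$, Lemma \ref{aczel} and \eqref{hessf} give $H_XE_i\leq\rho\Lambda_i(LH_Xv)+|XE_i|^2/E_i$ for every $(1,0)$-vector $X$ on $\DD\times T$. That is,
\begin{equation}\label{key}
\Lambda_i(D)\,H_X\log E_i\leq\Lambda_i(LH_Xv).
\end{equation}
This extends across the zeros of $Q$ by continuity. If $Q\equiv0$, one omits the term $j=0$.

We first strengthen the inequality $D>0$.

\begin{lem}\label{positive}
If $q$ is tame, then $\inf_\DD\Lambda_i(D)>0$ for all $i$.
\end{lem}
\begin{proof}
Let $J$ be the set of $t\in[0,1]$ such that the claim holds for $tq$. It contains $0$, and it is open by Lemma \ref{smooth}. By the same lemma, the $f_j$ are bounded uniformly in $t\in[0,1]$, and there is $r_0<1$ such that $\Lambda_i(D)\geq\Lambda_i(\omega)/2$ for $|z|\geq r_0$ and all $t\in[0,1]$.

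For $t\in J$, inequality \eqref{key} with $X=\partial_z$ and Lemma \ref{conelemma}(3) give $\triangle\log\Lambda_i(D)\leq b_{ii}-2\leq C$, with $C$ independent of $t$. So $\log\Lambda_i(D)-C\tau$ is superharmonic. The minimum principle on $\{|z|\leq r_0\}$ bounds $\Lambda_i(D)$ below by a positive constant independent of $t\in J$. Hence $J$ is closed.
\end{proof}

\begin{thm}\label{psh}
Let $T$ be a complex manifold and let $Q(z,t)$ be holomorphic on $\DD\times T$. Let $v(\cdot,t)$ be the complete solution for $Q(z,t)\,dz^d$. Then the functions $\Lambda_i(v)$, $v_i$ and $\log(\rho S)$ are plurisubharmonic on $\DD\times T$.
\end{thm}
\begin{proof}
By pulling back the family along holomorphic disks, we may assume $T\subset\CC$. By Lemma \ref{apriori}, the solutions for $Q(sz,t)$ converge locally uniformly to $v$ as $s\uparrow1$. So we may assume that the family is tame.

By Lemma \ref{positive}, we can apply Lemma \ref{schumacher} to each $\varphi_i$. Denote the resulting objects by $\zeta_i$, $X_i$ and $\gamma_i$. We must show that $\gamma_i\geq0$. By definition $H_{X_i}\varphi_k\geq\gamma_k$, with equality for $k=i$. So \eqref{key} and Lemma \ref{conelemma}(3) give
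\begin{equation}\label{gamma}
\triangle\gamma_i\leq\sum_kb_{ik}\gamma_k-\Lambda_i(D)\,|(\zeta_i)_{\bar z}|^2 .
\end{equation}
Fix $t$. Since $\partial_tv=\partial_t\psi$, Lemmas \ref{smooth} and \ref{positive} show that $\gamma_i$, $\zeta_i$ and $\partial_t\varphi_i$ tend to zero as $|z|\to1$. Suppose that some $\gamma_i$ takes a negative value. Then $\gamma_i(z)/\Lambda_i(\omega)$ attains a minimum $-\epsilon<0$ over all $i$ and $z$. At that index and point,
\[
0\leq\triangle\gamma_i\leq-\epsilon\sum_kb_{ik}\Lambda_k(\omega)=-\epsilon\Lambda_i(L\omega)\leq-2\epsilon\Lambda_i(D)<0,
\]
a contradiction. So each $\varphi_i$ is plurisubharmonic, which means that $H_Xv\in\cone$ for all $X$. The other claims follow from Lemma \ref{conelemma}(1) and \eqref{gauss}.
\end{proof}

Let $v^M$ be the complete solution for $M\,dz^d$, and let $f^M\in\RR^{n+1}$ be the value of the corresponding $f$ at the origin.

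\begin{prop}\label{compare}
Let $q=Q\,dz^d$ be holomorphic on $\DD$ and $M=|Q(0)|$. Then $V=v(0)-v^M(0)$ lies in $\cone$, and $f_j(0)=f_j^Me^{\alpha_j(V)}$ for $0\leq j\leq n$. If $V=0$, then $Q$ is constant.
\end{prop}
\begin{proof}
Consider the tame family $Q(tz)$, $t\in\DD$. By uniqueness and rotation invariance, $\varphi_i(0,t)$ depends only on $|t|$. It is subharmonic in $t$, hence nondecreasing in $|t|$. It equals $\Lambda_i(v^M(0))$ at $t=0$, and tends to $\Lambda_i(v(0))$ as $t\to1$ by Lemma \ref{apriori}. So $V\in\cone$. The formula for $f_j(0)$ comes from \eqref{toda}.

If $V=0$, then $\varphi_i(0,t)$ is constant, so $0\leq\gamma_i(0,t)\leq(\varphi_i)_{t\bar t}(0,t)=0$. By \eqref{gamma} we have $\triangle\gamma_i\leq b_{ii}\gamma_i$, and the strong maximum principle gives $\gamma_i\equiv0$. Then \eqref{gamma} shows that $\zeta_i$ is holomorphic in $z$. It tends to zero at the boundary, so it vanishes. This means that $\partial_t\varphi_i$ is holomorphic in $z$, and it vanishes for the same reason. Thus the solution does not depend on $t$. By \eqref{toda}, neither does $|Q(tz)|$, so $Q$ is constant.
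\end{proof}

\section{Constant differentials and the curvature of harmonic maps}\label{sec:main}

\subsection{The radial solution}

\begin{lem}\label{radial}
Let $M>0$ and $f=f^M$, and let $D=D(f)$, $L=L(f)$. Then:
\begin{enumerate}
\item $f_j\geq\ell_j$ and $\alpha_j(D)\leq2$ for $0\leq j\leq n$, and $D\leq\omega$;
\item $LD\geq2D$.
\end{enumerate}
\end{lem}
\begin{proof}
In this proof $f$, $D$ and $L$ denote the functions on $\DD$ associated with $v=v^M$. By uniqueness $v$ is radial, so it is a smooth function of $\tau\in[0,\infty)$. Write a dot for $d/d\tau$, and put $s=|z|^2$, so that $\dot s=1-s$. The system \eqref{toda} becomes
\begin{equation}\label{ode}
s\ddot v+\dot v=D .
\end{equation}
In particular $\dot v(0)=D(0)$. By Lemma \ref{smooth}, $f\to\ell$, $\dot v\to\omega$ and $\ddot v\to0$ as $\tau\to\infty$.

(1) Put $\xi_j=-\dot f_j/f_j=2-\alpha_j(\dot v)$. We show that $\xi_j\geq0$, by a maximum principle in the style of \cite{DL2}. Let $P=s\,\partial_\tau^2+(2-s)\partial_\tau$. Differentiating \eqref{ode} gives
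\[
P\xi_j=\sum_kc_kf_k\ip{\alpha_j}{\alpha_k}\xi_k .
\]
Each $\xi_j$ has a nonnegative limit at infinity. Suppose that some $\xi_j$ takes a negative value. Then $\xi_I=\sum_{j\in I}m_j\xi_j$ attains a negative minimum over all $\tau$ and all $I\subset\{0,\dots,n\}$, and we may take $I=\{j:\xi_j<0\}$ at the minimum point. There $P\xi_I\geq0$, even if the point is $\tau=0$.

Since $\sum m_j\xi_j=2d$, the set $I$ is proper, so $\beta=\sum_{j\in I}m_j\alpha_j\neq0$. By \eqref{marks}, $\ip{\beta}{\alpha_k}\leq0$ for $k\notin I$. Since also $\beta=-\sum_{j\notin I}m_j\alpha_j$, we have $\ip{\beta}{\alpha_k}\geq0$ for $k\in I$, and one of these is positive because $|\beta|^2>0$. Hence $P\xi_I=\sum_kc_kf_k\ip{\beta}{\alpha_k}\xi_k<0$, a contradiction.

So each $f_j$ is nonincreasing, which gives $f_j\geq\ell_j$. At $\tau=0$ we get $\alpha_j(D)\leq2$. Thus $\alpha_j(\omega-D)\geq0$ for $j\geq1$, and this implies $\omega-D\geq0$.

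(2) We show that $B=\ddot v$ is nonnegative. From \eqref{ode},
\begin{equation}\label{Ddot}
\dot D=s\dot B+(2-s)B,\qquad\ddot D=s\ddot B+(3-2s)\dot B-(1-s)B .
\end{equation}
On the other hand $\ddot f_j=f_j(\alpha_j(B)+\xi_j^2)$, so Lemma \ref{aczel} gives
\begin{equation}\label{Dddot}
\ddot D_i\leq(LB)_i+\dot D_i^2/D_i .
\end{equation}
Let $\epsilon(M)=\sup_{i,\tau}(-B_i/\omega_i)\geq0$. By Lemma \ref{smooth} it is continuous in $M\geq0$, and $\epsilon(0)=0$. If $\epsilon=\epsilon(M)>0$, the supremum is attained at some $(i,\tau)$. There $s\dot B_i=0$, $\dot B_i\geq0$ and $s\ddot B_i\geq0$. So \eqref{Ddot} gives $\ddot D_i\geq0$ and $|\dot D_i|\leq2\epsilon\omega_i$. By Lemma \ref{conelemma}(2), $(LB)_i\leq-\epsilon(L\omega)_i\leq-2\epsilon D_i$. Inserting these in \eqref{Dddot}, we find
\[
\epsilon\geq D_i^2/(2\omega_i^2).
\]
By Lemma \ref{smooth} and $D>0$, the right side has a positive lower bound, uniformly in $\tau$ and in $M$ from a bounded interval. So $\epsilon(M)$ cannot take small positive values, and by continuity it vanishes identically.

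At $\tau=0$ we conclude that $LD-2D=\sum c_jf_j(\alpha_j(D)-2)\alpha_j=\dot D=2B\geq0$.
\end{proof}

\begin{lem}\label{numerical}
Let $M>0$, $f=f^M$ and $A=2S-|D|^2$. Then $A>0$, $|\omega|^2\leq2S$, and
\[
Aj+\ell_j^2\leq4f_j^2\qquad(1\leq j\leq n).
\]
\end{lem}
\begin{proof}
We use Lemma \ref{radial}(1) throughout. In $A=\sum c_jf_j(2-\alpha_j(D))$ all terms are nonnegative, and the term $j=0$ is positive. Also $|\omega|^2=2S(\ell)\leq2S$. Together with \eqref{omega}, this gives
\begin{equation}\label{Abound}
A+|\omega-D|^2=2S+|\omega|^2-2\ip{\omega}{D}\leq4dc_0f_0 .
\end{equation}

Suppose $i_0\leq j\leq r/3$. Since $D>0$, we have $f_0\leq f_j$ in the cyclic case and $2f_0\leq f_j$ in the subcyclic case. So \eqref{Abound} gives $A\leq2rf_j$. As $2rj\leq3\ell_j\leq3f_j$, we get $Aj\leq3f_j^2$.

Suppose $j>r/3$, so that $j\geq2$. Since $D>0$, we have $A\leq2S\leq rf_n$. Since $D\leq\omega$, we have $f_n-f_j\leq\ell_n-\ell_j\leq\ell_j/8$. As $rj\leq2\ell_j$, we get $Aj\leq\frac94f_j^2$. In these two cases the claim follows from $\ell_j\leq f_j$.

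There remains $j=1$ in the subcyclic case. Here $dc_0=\omega_1=\ell_1$, and \eqref{Abound} gives
\[
A\leq4\ell_1(f_1-D_1)-(\ell_1-D_1)^2=4\ell_1f_1-(\ell_1+D_1)^2\leq4f_1^2-\ell_1^2 .\qedhere
\]
\end{proof}

\subsection{An algebraic inequality}

\begin{prop}\label{algebra}
Let $M>0$, $f=f^M$, $V\in\cone\setminus\{0\}$ and $\tilde f_j=f_je^{\alpha_j(V)}$. Then
\[
\frac{|D(\tilde f)|}{S(\tilde f)}>\frac{|D(f)|}{S(f)} .
\]
\end{prop}
\begin{proof}
Write $S,D,L$ for the values at $f$. Put $\kappa=|D|^2/S$, so that $A=(2-\kappa)S$ and $0<\kappa<2$. Consider the quadratic form
\[
\Psi(\eta)=|D(\eta)|^2-\frac{\kappa}{S}\,S(\eta)^2,\qquad\eta\in\RR^{n+1}.
\]
Then $\Psi(f)=0$, and we must show that $\Psi(\tilde f)>0$. Put
\[
y_j=e^{\alpha_j(V)-\alpha_0(V)}-1,\qquad Y=\max y_j,\qquad\eta_j=f_jy_j,\qquad\nu_j=c_jf_j(\alpha_j(D)-\kappa).
\]
Here $y_0=0$, and $y_j\geq0$ by Lemma \ref{conelemma}(1). Moreover $Y>0$, since otherwise \eqref{marks} would force $V=0$. The vector $\tilde f$ is a positive multiple of $f+\eta$, and
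\begin{equation}\label{expand}
\Psi(f+\eta)=2\sum\nu_jy_j+\Psi(\eta).
\end{equation}

We first estimate the linear term. Since $\sum\nu_j=0$ and $V\geq0$, Lemma \ref{radial}(2) gives
\[
\sum\nu_j\log(1+y_j)=\sum\nu_j\alpha_j(V)=\ip{LD-\kappa D}{V}\geq0 .
\]
By Lemma \ref{radial}(1), $\nu_j\leq(2-\kappa)c_jf_j$, and these upper bounds add up to $A$. So Lemma \ref{loggap} yields
\begin{equation}\label{linear}
2\sum\nu_jy_j>-AY^2/4 .
\end{equation}

Next we estimate the quadratic term. Let $Z=D(\eta)$. Since $\eta_0=0$, we have $\eta_j=Z_1+\dots+Z_j$, and $2S(\eta)=\ip{\omega}{Z}$ by \eqref{omega}. Hence
\[
\Psi(\eta)=\Big\langle\Big(I-\frac{\kappa}{4S}\,\omega\omega^T\Big)Z,Z\Big\rangle .
\]
By Lemma \ref{numerical}, $1-\kappa|\omega|^2/(4S)\geq A/(2S)>0$. So this matrix is positive definite, and its inverse is $I+b\,\omega\omega^T$ with
\[
b=\frac{\kappa/(4S)}{1-\kappa|\omega|^2/(4S)}\leq\frac{\kappa}{2A}\leq\frac1A .
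\]
Since $\omega_1+\dots+\omega_j=\ell_j$, the Cauchy--Schwarz inequality and Lemma \ref{numerical} give
\[
f_j^2y_j^2=\eta_j^2\leq\Big(j+\frac{\ell_j^2}{A}\Big)\Psi(\eta)\leq\frac{4f_j^2}{A}\,\Psi(\eta)\qquad(1\leq j\leq n).
\]
Thus $\Psi(\eta)\geq AY^2/4$. With \eqref{expand} and \eqref{linear}, this proves $\Psi(f+\eta)>0$.
\end{proof}

\subsection{The sharp bound}
We can now prove the main theorem.

\begin{thm}\label{main}
Let $q$ be a holomorphic $d$-differential on $\DD$, let $p\in\DD$, and put $M=|q|(p)$. Then at $p$,
\[
K_F\leq K_\sigma^N\leq-\delta(M),\qquad g_F\geq e(M)\,g_\DD .
\]
Equality holds throughout if $q$ is constant in a disk coordinate centered at $p$. If $q$ is not of this form, then the last inequality is strict, and so is the second one when $M>0$.
\end{thm}
\begin{proof}
We may assume $p=0$. The first inequality is \eqref{gauss}. For a constant differential the functions $\rho f_j$ are radial, so \eqref{gauss} is an equality at the origin. By \eqref{geometry},
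\begin{equation}\label{delta}
\delta(M)=\frac{|D(f^M)|^2}{4rS(f^M)^2},\qquad e(M)=8rS(f^M).
\end{equation}
This proves the statement for constant $Q$, since \eqref{toda} involves only $|Q|$.

Let $Q$ be nonconstant. By Proposition \ref{compare}, $f_j(0)=f_j^Me^{\alpha_j(V)}$ with $V\in\cone\setminus\{0\}$. From $e^x\geq1+x$ we get
\[
S(f(0))\geq S(f^M)+\ip{D(f^M)}{V}>S(f^M).
\]
If $M>0$, Proposition \ref{algebra} gives $K_\sigma^N(0)<-\delta(M)$. If $M=0$, then $f_0(0)=0$, so \eqref{omega} gives $|\omega||D|\geq2S$ at the origin. Hence $K_\sigma^N(0)\leq-1/(r|\omega|^2)=-\delta(0)$.
\end{proof}

\begin{cor}\label{surfaces}
The inequalities of Theorem \ref{main} hold on every hyperbolic Riemann surface, with $g_\DD$ replaced by the complete conformal metric of curvature $-4$. The functions $\delta$ and $e$ are the largest continuous functions for which they hold on all closed hyperbolic surfaces.
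\end{cor}
\begin{proof}
The complete solution lifts to the complete solution on the universal cover, which gives the first claim. The functions $\delta$ and $e$ are continuous by Lemma \ref{apriori}. By residual finiteness there are cocompact torsion-free Fuchsian groups $\Gamma_1\supset\Gamma_2\supset\cdots$ with trivial intersection. The Poincar\'e series $q_k=M\sum_{\gamma\in\Gamma_k}\gamma^*(dz^d)$ is a differential on $\DD/\Gamma_k$. The series for $\Gamma_1$ converges absolutely and locally uniformly, so $q_k\to M\,dz^d$ locally uniformly. By Lemma \ref{apriori}, both curvatures at the origin tend to $-\delta(M)$, and $g_F/g_\DD$ tends to $e(M)$ there.
\end{proof}

\section{Large differentials and the decay of the curvature}\label{sec:large}

In this section $c$ and $C$ are positive constants depending only on $r$, and $\asymp$ means that the ratio of two quantities lies between two such constants. We compare the solution with the flat one, as Collier and Li \cite{CL} do along rays of differentials on a closed surface.

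In the cyclic case put $\theta=1$ and $\bar f_j=1$ for all $j$. In the subcyclic case put $\theta=4^{1/d}$, $\bar f_0=\bar f_1=\theta/2$, and $\bar f_j=\theta$ for $j\geq2$. Then $D(\bar f)=0$ and $\prod\bar f_j^{m_j}=1$. So where $Q\neq0$ there is a unique $\RR^n$-valued function $u$ with
\begin{equation}\label{udef}
\rho f_j=|Q|^{2/d}\bar f_je^{\alpha_j(u)}\qquad(0\leq j\leq n).
\end{equation}
The difference $u-v$ is harmonic. Put $\bar S(u)=\sum c_j\bar f_je^{\alpha_j(u)}$ and $G=\nabla\bar S$. Then
\begin{equation}\label{flat}
u_{z\bar z}=|Q|^{2/d}G(u),\qquad g_F=8r|Q|^{2/d}\bar S(u)|dz|^2,\qquad K_\sigma^N=-\frac{|G(u)|^2}{4r\bar S(u)^2}.
\end{equation}
By \eqref{marks} we have $\max_j\alpha_j(u)\geq c|u|$. In particular an upper bound for all $\alpha_j(u)$ bounds $|u|$. Since $G(0)=0$, we also get
\begin{equation}\label{coercive}
\ip{G(u)}{u}=\sum c_j\bar f_j(e^{\alpha_j(u)}-1)\alpha_j(u)\geq c|u|^2 .
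\end{equation}

\begin{lem}\label{spectrum}
The function $u$ of a complete solution is positive. The smallest eigenvalue of $G'(0)$ is $\mu^2$, with $\mu$ as in \eqref{mu}. It has a unit eigenvector $\mathbf n\geq0$ such that, for $u\geq0$ in a bounded set,
\[
\ip{G(u)}{\mathbf n}\leq\big(\mu^2+O(|u|)\big)\ip{u}{\mathbf n},\qquad\ip{G(u)}{u}\geq\big(\mu^2-O(|u|)\big)|u|^2 .
\]
\end{lem}
\begin{proof}
In the subcyclic case,
\begin{equation}\label{G12}
G_1=\theta e^{-u_2}\sinh u_1,\qquad G_2=\theta\big(e^{\alpha_2(u)}-e^{-u_2}\cosh u_1\big),
\end{equation}
and the other components do not involve $u_1$. For a complete solution $G(u)>0$, since $D>0$. In the subcyclic case this gives $u_1>0$. So in both cases $\int_0^1G'(su)\,ds$ is positive definite with nonpositive off-diagonal entries, and its inverse has nonnegative entries. This matrix sends $u$ to $G(u)$. Hence $u>0$.

The vectors $(\sin(\pi ka_i/d))_{i=1}^n$, for $1\leq k\leq n+1-i_0$, are eigenvectors of $G'(0)=L(\bar f)$ with eigenvalues $4\theta\sin^2(\pi k/d)$. In the subcyclic case the remaining eigenvector is $\mathbf e_1$, with eigenvalue $\theta$. So the smallest eigenvalue is $\mu^2$, and Taylor's formula gives the second inequality.

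In the cyclic case $\mathbf n>0$, so $|u|\leq C\ip{u}{\mathbf n}$, and Taylor's formula also gives the first inequality. If $\mathbf n=\mathbf e_1$ in the subcyclic case, it follows from \eqref{G12}. Otherwise the first component of $\mathbf n$ is zero and the others are positive. By \eqref{G12}, replacing $u_1$ by $0$ does not decrease $\ip{G(u)}{\mathbf n}$, and we apply Taylor's formula in $(u_2,\dots,u_n)$.
\end{proof}

\begin{thm}\label{decay}
The function $\delta$ is strictly decreasing, and $\delta(M)\asymp M^{1/d}e^{-4\mu M^{1/d}}$ for $M\geq1$.
\end{thm}
\begin{proof}
We begin with the estimate. Since $\delta$ is positive and continuous, we may assume that $R=M^{1/d}$ is large. Take $Q=M$, and put $w=Rz$ and $x=|w|$. Then $u$ is radial and $u_{w\bar w}=G(u)$ on $\{x<R\}$. We have $\rho/R^2\asymp(R-x)^{-2}$ and $|q|^{2/d}=R^2/\rho$. So Lemma \ref{apriori} and \eqref{udef} give
\[
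e^{\alpha_j(u)}\leq C\big(1+(R-x)^{-2}\big)\quad(j\geq0),\qquad e^{\alpha_j(u)}\geq c\,(R-x)^{-2}\quad(j\geq1).
\]
Hence there is a small $x_0=x_0(r)>0$ such that, with $R_1=R-x_0$, we have $|u|\leq C$ for $x\leq R_1$, and $u_i\geq1$ for all $i$ at $x=R_1$.

By \eqref{coercive}, $|u|_{w\bar w}\geq\ip{G(u)}{u}/|u|\geq c|u|$. Comparison with a Bessel function gives $|u|\leq Ce^{-c(R_1-x)}$, so $\int_0^{R_1}|u|\,dx\leq C$. The functions $|u|$ and $\ip{u}{\mathbf n}$ are positive, radial and subharmonic. By Lemmas \ref{spectrum} and \ref{bessel},
\[
\frac{c}{I_0(2\mu R_1)}\leq\ip{u(0)}{\mathbf n}\leq|u(0)|\leq\frac{C}{I_0(2\mu R_1)} .
\]
By \eqref{flat} and \eqref{coercive}, $\delta(M)\asymp|u(0)|^2\asymp Re^{-4\mu R}$.

For the monotonicity, denote the vector $u(0)$ by $U(M)$, for any $M>0$. By \eqref{udef}, it differs from $v^M(0)-\frac{\log M}{d}\,\omega$ by a constant vector. Theorem \ref{psh} for the family $t\,dz^d$ shows that each $\Lambda_i(U)$ is a convex function of $\log M$. It tends to $0$ as $M\to\infty$, so it is nonincreasing. Thus $V=U(M_1)-U(M_2)\in\cone$ for $0<M_1<M_2$. If $V=0$, convexity forces $U$ to be constant on $[M_1,\infty)$, hence zero there, which contradicts $U>0$. So $V\neq0$. By \eqref{udef}, $f^{M_1}$ is proportional to $(f_j^{M_2}e^{\alpha_j(V)})_j$. Proposition \ref{algebra} and \eqref{delta} now give $\delta(M_1)>\delta(M_2)$. The case $M_1=0$ follows by continuity.
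\end{proof}

The exponent $1/d$ is correct for each bounded differential, and not only for the extremal ones.

\begin{thm}\label{converse}
If $q$ is bounded, then $K_F\leq K_\sigma^N\leq-\delta(\|q\|)$ on $\DD$, with equality at the origin for $q=M\,dz^d$. If moreover $\|q\|\geq1$, then $\inf_\DD|K_F|\leq Ce^{-c\|q\|^{1/d}}$.
\end{thm}
\begin{proof}
The first claim follows from Theorems \ref{main} and \ref{decay}, since $\|M\,dz^d\|=M$.

Put $R=\|q\|^{1/d}\geq1$, and choose the disk coordinate so that $|Q(0)|\geq R^d/2$. Since $|Q|\leq R^d\rho^{d/2}$, Cauchy's estimate gives $\epsilon=\epsilon(r)\in(0,1/2)$ such that $|Q|\asymp R^d$ on $\{|z|\leq\epsilon\}$. On this disk $|u|\leq C$ by Lemma \ref{apriori}, and $|u|_{z\bar z}\geq cR^2|u|$ by \eqref{coercive}. Comparison with a Bessel function gives $|u|\leq Ce^{-cR}$ on $\{|z|\leq\epsilon/2\}$. The interior gradient estimate for \eqref{flat} then gives $|u_z(0)|\leq CR^2e^{-cR}$. Since $\log|Q|$ is harmonic, we obtain at the origin
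\[
|K_F|\leq CR^{-2}\big|(\log\bar S(u))_{z\bar z}\big|\leq C\big(|u|^2+R^{-2}|u_z|^2\big)\leq Ce^{-cR}.\qedhere
\]
\end{proof}

\section{Hyperbolic affine spheres and constant cubic differentials}\label{sec:affine}

Consider a complete hyperbolic affine sphere in $\RR^3$ with affine mean curvature $-1$ which is conformal to $\DD$. After multiplying its Pick differential $q$ by a universal constant, Wang's equation becomes the cyclic system \eqref{toda} with $r=3$; see \cite[Section 6]{DL}. We use this normalization of $q$. The Blaschke metric is $2f_1g_\DD$, and its curvature is $k=-1+f_0/f_1$. Let $-k_0(M)$ be the value of $k$ at the origin for $q=M\,dz^3$. We obtain the sharp form of the curvature bound of Benoist and Hulin \cite{BH}.

\begin{cor}
At every point, $k\leq-k_0(|q|)$. At a point $p$ with $q(p)\neq0$, equality holds exactly when $q$ is constant in a disk coordinate centered at $p$. The function $k_0$ decreases strictly from $k_0(0)=1$, and
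\[
k_0(M)\asymp M^{1/6}e^{-2\sqrt3\,M^{1/3}}\qquad(M\geq1).
\]
\end{cor}
\begin{proof}
We have $-1\leq k<0$, and \eqref{geometry} gives $K_\sigma^N=-k^2/(3(3+k)^2)$. This is a strictly increasing function of $k$ on $[-1,0)$. Now apply Theorems \ref{main} and \ref{decay}, with $\mu=\sqrt3$.
\end{proof}

\begin{thebibliography}{BDL26}

\bibitem[BH14]{BH}
Y.~Benoist and D.~Hulin, \emph{Cubic differentials and hyperbolic convex sets}, J. Differential Geom. \textbf{98} (2014).

\bibitem[BL16]{BL}
B.~Berndtsson and L.~Lempert, \emph{A proof of the Ohsawa--Takegoshi theorem with sharp estimates}, J. Math. Soc. Japan \textbf{68} (2016).

\bibitem[BDL26]{BDL}
S.~Bronstein, C.~Davalo and Q.~Li, \emph{Anosov representations from cyclic Higgs bundles}, arXiv:2611.14302.

\bibitem[Cho15]{Choi}
Y.-J.~Choi, \emph{Variations of K\"ahler--Einstein metrics on strongly pseudoconvex domains}, Math. Ann. \textbf{362} (2015).

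\bibitem[CL17]{CL}
B.~Collier and Q.~Li, \emph{Asymptotics of Higgs bundles in the Hitchin component}, Adv. Math. \textbf{307} (2017).

\bibitem[DL19]{DL1}
S.~Dai and Q.~Li, \emph{Minimal surfaces for Hitchin representations}, J. Differential Geom. \textbf{112} (2019).

\bibitem[DL20]{DL2}
S.~Dai and Q.~Li, \emph{On cyclic Higgs bundles}, Math. Ann. \textbf{376} (2020).

\bibitem[DL22]{DL}
S.~Dai and Q.~Li, \emph{Bounded differentials on unit disk and the associated geometry}, arXiv:2209.01384 (version of September 2022).

\bibitem[LM20]{LM}
Q.~Li and T.~Mochizuki, \emph{Complete solutions of Toda equations and cyclic Higgs bundles over non-compact surfaces}, arXiv:2010.05401.

\bibitem[Miy25]{Miy}
N.~Miyatake, \emph{Shannon entropy for harmonic metrics on cyclic Higgs bundles II}, arXiv:2508.12844.

\bibitem[ST24]{ST}
N.~Sagman and O.~To\v si\'c, \emph{On Hitchin's equations for cyclic $G$-Higgs bundles}, arXiv:2410.20853.

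\bibitem[Sch12]{Sch}
G.~Schumacher, \emph{Positivity of relative canonical bundles and applications}, Invent. Math. \textbf{190} (2012).

\bibitem[Wan92]{Wan}
T.~Y.-H.~Wan, \emph{Constant mean curvature surface, harmonic maps, and universal Teichm\"uller space}, J. Differential Geom. \textbf{35} (1992).

\bibitem[Yau78]{Yau}
S.-T.~Yau, \emph{A general Schwarz lemma for K\"ahler manifolds}, Amer. J. Math. \textbf{100} (1978).

\end{thebibliography}

\end{document}
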